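\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[scale=0.75]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{remark}[teo]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\title{Asymptotic redundancy of the optimal variable-to-variable length codes of a given size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A variable-to-variable length code cuts the output of a source into phrases taken from a finite dictionary and gives each phrase a binary codeword. We determine, to first order and with the exact constant, the smallest redundancy per letter of such a code with at most $M$ phrases. For almost every memoryless source and almost every Markov source with entropy rate $H$, it is equivalent to $\frac{2\pi^3\ln 2}{9\sqrt3}(H/\log_2M)^3$. For the maximal redundancy, the equivalent is $\frac{\pi^2}{2}(H/\log_2M)^2$. We also find the limit law of the phrase length in every asymptotically optimal code. For the average redundancy, its mean is one third of that of the Tunstall code of the same size. The proof replaces the fractional parts of the partial sums of the self-information by independent uniform variables, which reduces the design of the code to an explicit optimal stopping problem.
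\end{abstract}

\section{Introduction}

Lossless source coding replaces the output of a random source by a binary string from which this output can be recovered (see \cite{DS} for a survey of the questions considered here). The number of bits per letter cannot be smaller than the entropy rate $H$, and the excess is called the redundancy. For a known source, the redundancy is a rounding error: a word of probability $P$ should receive $-\log_2P$ bits, and this number is not an integer. Huffman \cite{Huffman} found the best code when the source words have a fixed length, and Tunstall \cite{Tunstall} found the best code when the codewords have a fixed length. With a table of $M$ words, the redundancy of both is in general of order $1/\log M$ (see \cite{DS}, \cite{DRS}).\\

In a variable-to-variable length (VV) code, both lengths are free. The source is parsed into phrases belonging to a dictionary, and the phrases are encoded by a prefix code. For a given dictionary, the Huffman code minimizes the average redundancy, so the difficulty lies in the choice of the dictionary. Greedy constructions have been proposed \cite{Fabris}, but no analogue of the Huffman and Tunstall algorithms is known. The minimal redundancy of a VV code of a given size $M$ is stated as an open problem in the recent paper of Merhav \cite{Merhav}.\\

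The available bounds are expressed through the mean phrase length $D$. Khodak \cite{Khodak} had the idea of ending a phrase when its probability is close to a power of $2$. For every memoryless source he obtained codes with redundancy $O(D^{-5/3})$ and phrases of length $O(D\log D)$, which gives $(\log M)^{-5/3+o(1)}$ along a sequence of sizes. This is the best achievability result according to \cite{Merhav}. Bugeaud, Drmota and Szpankowski \cite{BDS} made the construction explicit, extended it to Markov sources, and obtained $O(D^{-4/3})$ for the maximal redundancy. For almost every memoryless source on $m$ letters, they gave the lower bounds $D^{-2m-1-\varepsilon}$ and $D^{-m-\varepsilon}$ for the average and the maximal redundancy. They also stated almost sure upper bounds, which we discuss in Remark \ref{scope}.\\

Here we solve the problem of a given size asymptotically, for almost every memoryless or Markov source. We obtain the exact constants, parsing rules which attain them, and the limit law of the phrase length in any code which attains them.

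The method has a parallel in the work of Flenghi and Jourdain \cite{FJ} on stratified resampling. They write the variance caused by the rounding of weights as a function of the fractional parts of their partial sums. Using the Weyl criterion \cite{FJ2}, they replace these fractional parts, taken at distant indices, by independent uniform variables, and the limit becomes an explicit integral. We make the same substitution for the partial sums of the self-information. Their absolute continuity hypothesis fails for a finite alphabet. Moreover we need uniformity on intervals of length $1/\log M$ and at arbitrary stopping times. Proposition \ref{key} provides this under a Diophantine hypothesis. What remains is a variant of the Cayley--Moser stopping problem \cite{Moser}, in a Poisson limit of the kind studied in \cite{KR}.\\

Section \ref{statement} defines the codes and states the main result, Theorem \ref{main}. The redundancy is computed in Section \ref{redundancy}, and the limit law of the phrase length in Section \ref{length}. Section \ref{proofkey} contains the proof of Proposition \ref{key}. Section \ref{ae} checks the hypotheses for almost every source.\\

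\textbf{Notation.} The logarithm $\log$ is in base $2$. For $s\in\R$, we write $\{s\}\in[0,1)$ and $\langle s\rangle\in[-\frac12,\frac12)$ for the representatives of $s$ modulo $1$, and $e(s)=\exp(2\pi is)$. The norm of a matrix is the largest sum of the moduli in a row. The letter $C$ denotes positive finite constants which may change from line to line.

\section{Statement of the Main Result}\label{statement}

Let $m\ge2$ and let $(p(x,y))_{1\le x,y\le m}$ be a stochastic matrix with positive entries. Under $\P_a$, the source $(X_n)_{n\ge0}$ is the Markov chain with this transition matrix and $X_0=a$. It is memoryless when all the rows are equal. We set
\[
\gamma(x,y)=-\log p(x,y),\qquad S_n=\sum_{k=1}^n\gamma(X_{k-1},X_k),
\]
and we denote by $\underline\gamma>0$ and $\bar\gamma$ the extreme values of $\gamma$. The entropy rate is $H=\lim S_n/n>0$. We will use the classical exponential bound for finite chains: for every $\eta>0$ there is $C$ such that
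\begin{equation}\label{ld}
\P_a(|S_n-nH|>\eta n)\le Ce^{-n/C}\quad\text{for all $a$ and $n$}.
\end{equation}

A \emph{dictionary} is a finite set of non-empty words such that every infinite sequence has exactly one prefix in it. Equivalently, it is a bounded stopping time $\tau\ge1$, the phrase being $X_1\cdots X_\tau$. A \emph{code} is a dictionary together with an integer $\ell$ for each phrase, the length of its codeword, subject to Kraft's inequality $\sum2^{-\ell}\le1$. Its \emph{size} is the number of phrases. The observed phrase has probability $2^{-S_\tau}$. Hence, with $V=\ell-S_\tau$, Kraft's inequality reads
\[
K:=\E_a(2^{-V})\le1 .
\]
The average and the maximal redundancy per phrase are $R=\E_a(V)$ and $R^*=\max V$. We study
\[
r_M(a)=\inf\frac{R}{\E_a(\tau)},\qquad r^*_M(a)=\inf\frac{R^*}{\E_a(\tau)},
\]
where the infima run over the codes of size at most $M$. For a memoryless source, these are the usual redundancy rates and they do not depend on $a$. For a Markov source, the encoder keeps one code for each value $a$ of the last letter already transmitted. Its redundancy per letter is then a weighted mean of the ratios $R/\E_a(\tau)$, so the asymptotics below apply to it as well.

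For $h\in\Z$, let $\Phi(h)$ be the matrix with entries $p(x,y)e(h\gamma(x,y))$. Such matrices also govern the redundancy of the Shannon code \cite{MS}. We make two hypotheses.
\begin{itemize}
\item[\textbf{I1}] There exist $\kappa\in(0,1)$ and $C$ such that $|\det(I-\Phi(h))|\ge h^{-\kappa}/C$ for all $h\ge1$.
\item[\textbf{I2}] $S_n\notin\Z$ for every $n\ge1$ and every path, whatever its initial letter.
\end{itemize}

\begin{prop}\label{generic}
For every $m\ge2$, \textbf{I1-2} hold for Lebesgue almost every memoryless source and for Lebesgue almost every Markov source on $m$ letters.
\end{prop}

The limit laws are described by two survival functions on $[0,1)$:
\begin{equation}\label{G}
G(t)=\frac1{1+v^{3/2}}\quad\text{where}\quad\int_0^v\frac{dx}{1+x^{3/2}}=\frac{4\pi t}{3\sqrt3},\qquad\qquad G^*(t)=\cos^2\frac{\pi t}2 .
\end{equation}

\begin{teo}\label{main}
Assume \textbf{I1-2} and fix $a$. As $M\to\infty$,
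\begin{equation}\label{asym}
r_M(a)\sim\frac{2\pi^3\ln2}{9\sqrt3}\left(\frac H{\log M}\right)^3,\qquad r_M^*(a)\sim\frac{\pi^2}2\left(\frac H{\log M}\right)^2 .
\end{equation}
Moreover, consider any codes of size at most $M$ such that $R/\E_a(\tau)\sim r_M(a)$. Then
\begin{equation}\label{law}
\P_a\left(\frac{H\tau}{\log M}>t\right)\longrightarrow G(t)\quad\text{for all }t\in(0,1),\qquad \E_a(\tau)\sim\frac{\log M}{3H}.
\end{equation}
If instead $R^*/\E_a(\tau)\sim r^*_M(a)$, then \eqref{law} holds with $G^*$ in place of $G$ and $2H$ in place of $3H$.
\end{teo}

\begin{remark}\label{scope}
The mean phrase length of the Tunstall code is equivalent to $\log M/H$. Optimal VV codes therefore have much shorter phrases than their size would allow.

Some hypothesis is needed, since $r_M=0$ when all the $p(x,y)$ are powers of $2$. We do not treat the null set of sources excluded by \textbf{I1-2}, and we do not identify the exact optimum for finite $M$.

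In \cite{BDS}, the upper bounds $D^{-4/3-m/3+\varepsilon}$ and $D^{-1-m/3+\varepsilon}$ are stated for almost every memoryless source. A code whose phrases have length at most $D^{1+o(1)}$ satisfies $\log M\le D^{1+o(1)}$. By \eqref{asym}, such codes cannot achieve these bounds when $\varepsilon$ is small and $m\ge6$, respectively $m\ge4$.
\end{remark}

We prove \eqref{asym} in Section \ref{redundancy} and \eqref{law} in Section \ref{length}. Both sections assume \textbf{I1-2}.

\section{Asymptotic Redundancy}\label{redundancy}

For a large real number $N$ and a shift $z\in\R$, we magnify the fractional parts by setting
\[
y_n=N\langle z+S_n\rangle .
\]
A \emph{test function} is a bounded Riemann integrable function $F$ on $[0,\infty)\times\R$ with compact support. We write $\bar F(t)=\int_\R F(t,y)dy$. If the $\{S_n\}$ were independent and uniform, the points $(n/N,y_n)$ would have intensity $dt\,dy$ up to any stopping time. The next proposition, proved in Section \ref{proofkey}, says that this is true asymptotically, after a bounded shift of time.

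\begin{prop}\label{key}
Let $F$ be a test function and $\varepsilon>0$. There exist an integer $L\ge1$ and $N_0$ such that, for all $N\ge N_0$, all $a$, all $z$ and all stopping times $\tau$, possibly infinite,
\[
\left|\E_a\Bigg(\sum_{L\le n<\tau+L}F(n/N,y_n)\Bigg)-\E_a\left(\int_0^{\tau/N}\bar F(t)dt\right)\right|\le\varepsilon .
\]
\end{prop}

Hypothesis \textbf{I2} allows us to remove the shift $L$.

\begin{lemma}\label{poisson}
\begin{enumerate}
\item[(i)] Let $F\ge0$ be a test function. If $z\to0$ as $N\to\infty$, then, uniformly in $a$ and in the stopping time $\tau$,
\[
\E_a\Bigg(\sum_{n=1}^\tau F(n/N,y_n)\Bigg)\le\E_a\left(\int_0^{\tau/N}\bar F(t)dt\right)+o(1).
\]
\item[(ii)] Let $W\subset(0,\infty)\times\R$ be compact and Jordan measurable, and let $w(t)$ be the length of its section at time $t$. Set $\Gamma(t)=\exp(-\int_0^tw)$ and $\sigma=\inf\{n:(n/N,y_n)\in W\}$. For every $t\ge0$ and every test function $F$, uniformly in $a$ and $z$,
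\[
\P_a(\sigma>tN)\to\Gamma(t),\qquad \E_a\left(F(\sigma/N,y_\sigma)1_{\{\sigma<\infty\}}\right)\to\iint_WF(s,y)\Gamma(s)\,ds\,dy .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \textbf{I2}, the minimum $d_L$ of $|\langle S_n\rangle|$ over $1\le n\le L$ and over all paths is positive.

(i) Take $L$ from Proposition \ref{key}. For $1\le n<L$ we have $|y_n|\ge N(d_L-|z|)\to\infty$, so these terms vanish for large $N$. The remaining terms appear in the sum of Proposition \ref{key}, all of whose terms are non-negative.

(ii) It is enough to argue along an arbitrary sequence of values of $(a,z)$. Apply Proposition \ref{key} to $F1_W$ and $\tau=\sigma$. For large $N$ we have $\sigma\ge L$. There is also no visit to $W$ during the $L$ steps after $\sigma$, since a visit at time $n$ gives $|\langle S_n-S_\sigma\rangle|\le C/N<d_L$. The sum thus reduces to its term of index $\sigma$. As $\varepsilon$ is arbitrary, with $\Gamma_N(s)=\P_a(\sigma>sN)$,
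\begin{equation}\label{entr}
\E_a\left(F(\sigma/N,y_\sigma)1_{\{\sigma<\infty\}}\right)=\iint_WF(s,y)\Gamma_N(s)\,ds\,dy+o(1).
\end{equation}
Taking for $F$ the indicator of $W\cap\{s\le t\}$ gives $1-\Gamma_N(t)=\int_0^tw\Gamma_N+o(1)$. The function $\Gamma$ satisfies the same equation without error. By Fatou's lemma, $\Delta=\limsup|\Gamma_N-\Gamma|$ satisfies $\Delta(t)\le\int_0^tw\Delta$, so $\Delta=0$ by Gronwall's lemma. Dominated convergence in \eqref{entr} completes the proof.
\end{proof}

We now relate the redundancy to the fractional parts. Let
\[
\psi(v)=v+\frac{2^{-v}-1}{\ln2}\ge0,\qquad\text{so that}\qquad R=\E_a(\psi(V))+\frac{1-K}{\ln2}.
\]
In particular $R\ge0$ for every code. Since $\psi(0)=\psi'(0)=0$ and $\psi''(v)=2^{-v}\ln2$, for all $v\in\R$ and $\delta>0$,
\begin{equation}\label{psi}
\frac{\ln2}2\,2^{-\delta}\min(v^2,\delta^2)\le\psi(v)\le\frac{\ln2}2\,2^{|v|}v^2 .
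\end{equation}
This quadratic behaviour already underlies the bounds of \cite{Khodak} and \cite{BDS}.

From now on, $N=\log M/H$ whenever a code is considered. We treat both criteria together, by means of a normalized redundancy $\cC$, a cost $c$, and the function $\Psi(u)=\int_\R(u-c(y))^+dy$ for $u\ge0$:
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $\cC$ & $c(y)$ & $\Psi(u)$ & $\lambda$ & $\rho_0$\\
\hline
average case & $2N^2R/\ln2$ & $y^2$ & $\frac43u^{3/2}$ & $1/3$ & $4\pi^3/(9\sqrt3)$\\
\hline
maximal case & $NR^*$ & $y$ if $y\ge0$, $+\infty$ if $y<0$ & $\frac12u^2$ & $1/2$ & $\pi^2/2$\\
\hline
\end{tabular}
\end{center}
In both cases, \eqref{asym} means that the infimum of $\cC/\E_a(\tau/N)$ tends to $\rho_0$. Note that $\Psi'(u)$ is the length of the interval $\{c\le u\}$, and that $\int_{\{c\le u\}}c=u\Psi'(u)-\Psi(u)$.

For $\rho>0$, let $u=u_\rho$ be the solution of
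\begin{equation}\label{ode}
u'=\rho+\Psi(u),\qquad u(0)=0 .
\end{equation}
It is increasing and explodes at the time
\[
T=T(\rho)=\int_0^\infty\frac{dx}{\rho+\Psi(x)}=\left(\frac{\rho_0}\rho\right)^\lambda .
\]
Here we used $\int_0^\infty(1+x^{3/2})^{-1}dx=4\pi/(3\sqrt3)$ and $\int_0^\infty(1+x^2)^{-1}dx=\pi/2$. Thus $\rho_0$ is the value for which the explosion occurs at time $1$. Since $u''=\Psi'(u)u'$, we have
\[
G_\rho(t):=\exp\left(-\int_0^t\Psi'(u(s))ds\right)=\frac\rho{u'(t)} .
\]
A change of scale shows that $G_{\rho_0}$ is the function $G$ of \eqref{G} in the average case and $G^*$ in the maximal case. We have
\begin{equation}\label{moments}
\int_0^TG_\rho\,dt=\lambda T,\qquad\int_0^T\big(u\Psi'(u)-\Psi(u)\big)G_\rho\,dt=\rho\lambda T .
\end{equation}
Indeed, the first integral equals $\int_0^\infty\rho(\rho+\Psi(x))^{-2}dx=-\rho T'(\rho)$. The second follows from the first, because $(uG_\rho)'=(\rho+\Psi(u)-u\Psi'(u))G_\rho$ and $uG_\rho$ vanishes at both ends of $[0,T)$.

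\subsection*{Upper bound}

The code will end a phrase at the first time $n$ such that $c(y_n)\le u(n/N)$. On the rare event that this has not happened shortly before the explosion, it will use the following cruder rule.

\begin{lemma}\label{crude}
There is $C_0$ such that, for all real $n\ge1$, all $a$ and all $z$, some stopping time $\nu\le n$ satisfies $\E_a(\{z+S_\nu\}^2)\le C_0/n^2$.
\end{lemma}

\begin{proof}
Let $b_i=\sup_{a,z}\min_{\nu\le2^i}\E_a(\{z+S_\nu\}^2)\le1$. Apply Lemma \ref{poisson}(ii) with $N=2^i$ and $W=[\frac14,\frac12]\times[0,9]$. Since $e^{-9/4}<1/8$, for large $i$ we have $\P_a(\sigma=\infty)\le1/8$ for all $a$ and $z$. If $\sigma$ is finite, we stop at $\sigma$. Otherwise we start, at time $2^{i-1}$, the best rule with horizon $2^{i-1}$. This gives $4^ib_i\le81+\frac124^{i-1}b_{i-1}$ for large $i$, so $4^ib_i$ is bounded.
\end{proof}

\begin{lemma}\label{rule}
Let $\varepsilon>0$. There exist $t_1<1$ and $B\ge1$ with the following property. For all large $N$, all $a$ and all $z$, there are a stopping time $\nu\le t_1N$ and a function $\xi$ of $X_1\cdots X_\nu$ such that $\xi/N\in z+S_\nu+\Z$, $-B\le\xi<N$, and
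\[
\E_a(\nu/N)\ge\lambda-\varepsilon,\qquad\E_a(c(\xi))\le\rho_0\lambda+\varepsilon,\qquad\E_a\left(\xi^21_{\{|\xi|>B\}}\right)\le\varepsilon .
\]
In the average case, $|\E_a(\xi)|\le\varepsilon$. In the maximal case, $\xi\ge0$.
\end{lemma}

\begin{proof}
Choose $\rho>\rho_0$ such that $\lambda T>\lambda-\varepsilon/2$ and $\rho\lambda T<\rho_0\lambda+\varepsilon/2$. Then $T<1$, and we set $t_1=(1+T)/2$. For small $\theta>0$, let $\sigma$ be the entrance time in
\[
W=\{(t,y):\theta\le t\le T-\theta,\ c(y)\le u(t)\},
\]
and let $B\ge1$ bound $|y|$ on $W$. If $\sigma<\infty$, we set $\nu=\sigma$ and $\xi=y_\sigma$. Otherwise, at time $\lfloor TN\rfloor$, we start the rule of Lemma \ref{crude} with horizon $(1-T)N/2$, and we set $\xi=N\{z+S_\nu\}$. Conditionally on $\sigma=\infty$, the second moment of $\xi$ is at most $4C_0/(1-T)^2$. This bound does not depend on $\theta$.

For this set $W$, the function $\Gamma$ of Lemma \ref{poisson}(ii) is at least $G_\rho$ on $[0,T)$, and it equals $u'(\theta)G_\rho/\rho$ on $[\theta,T-\theta]$. With \eqref{moments}, this gives, uniformly in $a$ and $z$,
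\[
\E_a(\nu/N)\ge\lambda T-o(1),\qquad\E_a\left(c(\xi)1_{\{\sigma<\infty\}}\right)\le u'(\theta)\lambda T+o(1),\qquad\P_a(\sigma=\infty)\to\frac{u'(\theta)}{u'(T-\theta)} .
\]
In the average case, $\E_a(\xi1_{\{\sigma<\infty\}})\to0$ because $W$ is symmetric. As $\theta\to0$, we have $u'(\theta)\to\rho$ and $u'(T-\theta)\to\infty$. The contributions of $\{\sigma=\infty\}$ to the first two moments of $\xi$ are then arbitrarily small, and any small enough $\theta$ is suitable.
\end{proof}

\begin{prop}\label{upper}
The infimum of $\cC/\E_a(\tau/N)$ over the codes of size at most $M$ is at most $\rho_0+o(1)$.
\end{prop}

\begin{proof}
Fix $\varepsilon\in(0,1/8)$ and let $\Lambda=\lceil\sqrt N\rceil$.

\textbf{First step: the dictionary.} We first read $\Lambda$ letters. To each of the $m^\Lambda$ possible prefixes we attach a number $\beta$, bounded independently of $N$ and chosen below. We then apply the rule of Lemma \ref{rule} to the following letters, with initial letter $X_\Lambda$ and shift $z=S_\Lambda+\beta/N$. We set
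\[
\tau=\Lambda+\nu,\qquad\ell=S_\tau+\frac{\beta-\xi}N\in\Z,\qquad\text{so that}\qquad V=\frac{\beta-\xi}N .
\]
To control the size, let $\zeta=\inf\{n:S_n>\log M-\bar\gamma\}$. On $\{\zeta<\tau\}$ we replace $(\tau,\ell)$ by $(\zeta,\lfloor S_\zeta\rfloor)$. Every phrase now has probability at least $1/M$, so there are at most $M$ phrases.

For large $N$, we have $\zeta>\Lambda$ and $|V|\le2$. Since $t_1<1$, \eqref{ld} shows that the conditional probability of $\{\zeta<\tau\}$ given the prefix is at most $Ce^{-N/C}$. The replacement therefore changes the conditional means of $V$, $\psi(V)$ and $\tau$ by exponentially small amounts. In particular $\E_a(\tau/N)\ge\lambda-\varepsilon-o(1)$. By \eqref{psi}, the conditional mean of $\psi(V)$ is $O(N^{-2})$. Hence, uniformly in the prefix,
\begin{equation}\label{kraft}
\E_a(2^{-V}\mid X_1,\dots,X_\Lambda)=1-\frac{\ln2}N\big(\beta-\E_a(\xi\mid X_1,\dots,X_\Lambda)\big)+O(N^{-2}).
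\end{equation}

\textbf{Second step: the maximal case.} Take $\beta=\rho_0\lambda+2\varepsilon$ for all the prefixes. By \eqref{kraft}, $K<1$ for large $N$, so we have a code. Since $\xi\ge0$, we have $V\le\beta/N$, and this also holds for the phrases stopped at $\zeta$. Thus $\cC\le\rho_0\lambda+2\varepsilon$.

\textbf{Third step: the average case.} By \eqref{kraft}, for large $N$, we have $K>1$ if $\beta=-2\varepsilon$ for all the prefixes, and $K<1$ if $\beta=2\varepsilon$ for all of them. We pass from the first choice to the second one prefix at a time. Each change modifies $K$ by at most $4\cdot2^{-\underline\gamma\Lambda}=o(N^{-2})$. The first time that $K\le1$, we have a code with $1-K=o(N^{-2})$. For this code, $R=\E_a(\psi(V))+o(N^{-2})$.

We now use the upper bound in \eqref{psi}. If $|\xi|\le B$, then $2^{|V|}=1+o(1)$. If $|\xi|>B$, then $2^{|V|}\le4$ and $(\beta-\xi)^2\le4\xi^2$. Conditioning on the prefix and using Lemma \ref{rule}, we get
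\[
\cC\le\E_a\left((\beta-\xi)^2\right)+16\varepsilon+o(1)\le\rho_0\lambda+17\varepsilon+8\varepsilon^2+o(1).
\]
In both cases we conclude by dividing by $\E_a(\tau/N)$ and letting $\varepsilon\to0$.
\end{proof}

\subsection*{Lower bound}

Consider codes of size at most $M$ for which $\cC/\E_a(\tau/N)$ remains bounded as $M\to\infty$. By Proposition \ref{upper}, it is enough to study such sequences.

The size acts as a deadline. There are at most $M$ phrases, so $\P_a(S_\tau\ge s)\le M2^{-s}$ for all $s$. Since $S_\tau\ge\underline\gamma\tau$, we get $\P_a(\tau>tN)\le2^{N(H-\underline\gamma t)}$, and $\tau/N$ is uniformly integrable. For $t_1>1$ and $s=HN(1+t_1)/2$, we also have $\P_a(\tau>t_1N)\le\P_a(S_{\lfloor t_1N\rfloor}<s)+M2^{-s}$. With \eqref{ld}, this gives
\begin{equation}\label{deadline}
\P_a(\tau>t_1N)\to0\quad\text{and}\quad\E_a\left((\tau/N-t_1)^+\right)\to0\qquad\text{for every }t_1>1 .
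\end{equation}
In particular $\limsup\E_a(\tau/N)\le1$, and $\cC$ is bounded.

We define $y_n$ with the shift $z=0$ in the average case and $z=R^*=\cC/N$ in the maximal case. Thus $z\to0$, and Lemma \ref{poisson}(i) applies. For every fixed $U>0$,
\begin{equation}\label{cost}
\cC\ge\E_a\big(\min(c(y_\tau),U)\big)-o(1).
\end{equation}
In the average case, this follows from $R\ge\E_a(\psi(V))$, from $|V|\ge|\langle S_\tau\rangle|$, and from \eqref{psi} with $\delta=\sqrt U/N$. In the maximal case, $R^*-V$ is non-negative and congruent to $z+S_\tau$ modulo $1$. Hence $N(R^*-V)\ge\min(c(y_\tau),N/2)$. Since $R\ge0$, we have $R^*\ge\E_a(R^*-V)$, and \eqref{cost} follows.

\begin{prop}\label{lower}
Let $0<\rho<\rho_0$, $t_1\in(1,T(\rho))$, $u=u_\rho$ and $U=u(t_1)$. Define $F(t,y)=(u(t)-c(y))^+$ for $t\le t_1$, and $F(t,y)=0$ for $t>t_1$. Then
\begin{equation}\label{slack}
\cC\ge\rho\,\E_a(\tau/N)+A_1+A_2-o(1),
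\end{equation}
where
\[
A_1=\E_a\left(\big(\min(c(y_\tau),U)-u(\tau/N)\big)^+1_{\{\tau\le t_1N\}}\right),\qquad A_2=\E_a\Bigg(\sum_{n=1}^{\tau-1}F(n/N,y_n)\Bigg).
\]
Moreover $\liminf\cC/\E_a(\tau/N)\ge\rho_0$.
\end{prop}

\begin{proof}
On $\{\tau\le t_1N\}$ we have $u(\tau/N)\le U$, and so
\[
\min(c(y_\tau),U)=u(\tau/N)-F(\tau/N,y_\tau)+\big(\min(c(y_\tau),U)-u(\tau/N)\big)^+ .
\]
Let $\hat t=\min(\tau/N,t_1)$. By \eqref{cost} and \eqref{deadline},
\[
\cC\ge\E_a(u(\hat t\,))-\E_a(F(\tau/N,y_\tau))+A_1-o(1).
\]
On $[0,t_1]$ we have $\bar F=\Psi(u)=u'-\rho$. Lemma \ref{poisson}(i) therefore gives
\[
\E_a(F(\tau/N,y_\tau))+A_2\le\E_a\left(u(\hat t\,)-\rho\hat t\,\right)+o(1).
\]
These two inequalities and \eqref{deadline} prove \eqref{slack}.

Since $A_1$ and $A_2$ are non-negative and $\rho<\rho_0$ is arbitrary, it remains to check that $\E_a(\tau/N)$ stays away from $0$. Suppose that it tends to $0$ along a subsequence. Then $\cC\to0$ as well. Lemma \ref{poisson}(i), applied to the indicator of $[0,2]\times\{c\le1\}$, gives together with \eqref{deadline}
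\[
\P_a(c(y_\tau)\le1)\le\Psi'(1)\E_a(\tau/N)+o(1)\to0 .
\]
By \eqref{cost} with $U=1$, we obtain $\cC\ge1-o(1)$, a contradiction.
\end{proof}

Propositions \ref{upper} and \ref{lower} prove \eqref{asym}.

\section{Limit Theorem for the Phrase Length}\label{length}

In \eqref{slack}, the term $A_1$ measures the cost of stopping outside the region $\{c\le u\}$, and $A_2$ measures the cost of continuing inside it. Both must be small for an asymptotically optimal code.

\begin{proof}[Proof of \eqref{law} and of its analogue in the maximal case]
We have $\cC/\E_a(\tau/N)\to\rho_0$ and $\limsup\E_a(\tau/N)\le1$. For each $\rho<\rho_0$, \eqref{slack} yields
\begin{equation}\label{small}
\limsup_{M\to\infty}(A_1+A_2)\le\rho_0-\rho .
\end{equation}
Write $u_0=u_{\rho_0}$ and fix $0<\theta<s<1$. Let $\sigma^\pm$ be the entrance times in
\[
W^\pm=\{(t,y):\theta\le t\le s,\ c(y)\le u_0(t)\pm2\theta\}.
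\]
As $\rho\uparrow\rho_0$, $u_\rho$ converges to $u_0$ uniformly on $[0,s]$, and $U\ge u_\rho(1)\to\infty$. We may thus assume that $|u_\rho-u_0|\le\theta$ on $[0,s]$ and that $U\ge U_0:=u_0(s)+2\theta$.

\textbf{First step.} On $\{\sigma^-<\tau\}$, the sum defining $A_2$ contains a term at least equal to $\theta$. Hence $\P_a(\sigma^-<\tau)\le A_2/\theta$. By \eqref{small}, and since $\rho$ is arbitrarily close to $\rho_0$, this probability tends to $0$. A finite $\sigma^-$ is at most $sN$, so
\[
\P_a(\tau\le sN)\ge\P_a(\sigma^-<\infty)-o(1).
\]

\textbf{Second step.} Let $E$ be the event that $\tau\le sN$ and $c(y_\tau)>u_0(\tau/N)+2\theta$. On $E$, the variable defining $A_1$ is at least $\theta$, so $\P_a(E)\to0$ in the same way. If $\tau\le sN$ and $E$ fails, then either $\sigma^+<\infty$, or $\tau<\theta N$ and $c(y_\tau)\le U_0$. By Lemma \ref{poisson}(i), the last event has probability at most $\theta\Psi'(U_0)+o(1)$. Thus
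\[
\P_a(\tau\le sN)\le\P_a(\sigma^+<\infty)+\theta\Psi'(U_0)+o(1).
\]

\textbf{Third step.} By Lemma \ref{poisson}(ii), $\P_a(\sigma^\pm=\infty)$ tends to $\exp(-\mathrm{area}(W^\pm))$. As $\theta\to0$, both areas tend to $\int_0^s\Psi'(u_0(t))dt$. Therefore $\P_a(\tau>sN)\to G_{\rho_0}(s)$. Since $G_{\rho_0}(s)\to0$ as $s\uparrow1$, the variable $\tau/N$ converges in distribution. By uniform integrability and \eqref{moments}, its mean tends to $\int_0^1G_{\rho_0}=\lambda$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{proofkey}

The Weyl criterion asks that each Fourier coefficient of the law of $\{S_n\}$ tend to $0$. At the scale $1/N$ we need to control about $N$ coefficients together, summed over time. This is the purpose of the next lemma.

\begin{lemma}\label{weyl}
Under \textbf{I1}, the numbers $a_L(h)=\|(I-\Phi(h))^{-1}\Phi(h)^L\|$ satisfy
\[
\lim_{L\to\infty}\ \limsup_{Q\to\infty}\ \frac1Q\sum_{h=1}^Qa_L(h)=0 .
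\]
\end{lemma}

\begin{proof}
Let $\underline p$ be the smallest entry of $p$. Let $\vartheta$ be the first return time to the letter $1$, and let $\varphi(h)=\E_1(e(hS_\vartheta))$. Denote by $\Phi'(h)$ the matrix $\Phi(h)$ without its first row and column, so that $\|\Phi'(h)\|\le1-\underline p$. Expanding $(I-\Phi'(h))^{-1}$ as a geometric series in the Schur complement formula gives
\begin{equation}\label{schur}
\det(I-\Phi(h))=(1-\varphi(h))\det(I-\Phi'(h)),\qquad\underline p^{\,m-1}\le|\det(I-\Phi'(h))|\le2^{m-1}.
\end{equation}
Hence $|1-\varphi(h)|\ge h^{-\kappa}/C$ for $h\ge1$. By Cramer's rule, $a_L(h)\le C\|\Phi(h)^L\|/|1-\varphi(h)|$.

\textbf{First step: the small denominators.} Suppose that $|1-\varphi(h)|\le\eta$ and $|1-\varphi(h')|\le\eta$, with $h>h'\ge0$. Set $Z=e(hS_\vartheta)$ and $Z'=e(-h'S_\vartheta)$. Then $\E_1|1-Z|^2=2\,\mathrm{Re}(1-\varphi(h))\le2\eta$, and likewise for $Z'$. The identity
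\[
1-ZZ'=(1-Z)+(1-Z')-(1-Z)(1-Z')
\]
and the Cauchy--Schwarz inequality give $|1-\varphi(h-h')|\le4\eta$. It follows that $h-h'\ge(4C\eta)^{-1/\kappa}$. Since $\varphi(0)=1$, at most $Q(4C\eta)^{1/\kappa}$ integers $h\in[1,Q]$ satisfy $|1-\varphi(h)|\le\eta$. Fix $s\in(1,1/\kappa)$. We obtain
\begin{equation}\label{moment}
\sup_{Q\ge1}\frac1Q\sum_{h=1}^Q|1-\varphi(h)|^{-s}\le1+\int_1^\infty(4C)^{1/\kappa}t^{-1/(s\kappa)}dt<\infty .
\end{equation}

\textbf{Second step: the numerators.} Let $\alpha(x,y)=\gamma(x,y)+\gamma(y,1)-\gamma(x,1)-\gamma(1,1)$. Under $\P_1$, by telescoping,
\[
S_\vartheta=\vartheta\gamma(1,1)+\sum_{k=1}^\vartheta\alpha(X_{k-1},X_k).
\]
If all the $\alpha(x,y)$ were rational, with common denominator $q$, we would have $|1-\varphi(qh)|\le2\pi\E_1(\vartheta)|\langle qh\gamma(1,1)\rangle|$. By Dirichlet's theorem, this is at most $C/h$ for infinitely many $h$, which contradicts $\kappa<1$.

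So some $\alpha=\alpha(x,y)$ is irrational, and then $y\ne1$. From any letter $x_0$, the two paths $x_0,x,y,1$ and $x_0,x,1,1$ have probability at least $\underline p^3$, and their values of $S_3$ differ by $\alpha$. Hence
\[
\|\Phi(h)^3\|\le\chi(h\alpha),\qquad\text{where}\quad\chi(t)=1-\underline p^3\big(2-|1+e(t)|\big).
\]
The function $\chi$ is continuous and periodic, and $0\le\chi<1$ outside $\Z$. We also have $\|\Phi(h)\|\le1$. By H\"older's inequality, \eqref{moment} and the equidistribution of $h\alpha$ modulo $1$,
\[
\limsup_{Q\to\infty}\frac1Q\sum_{h=1}^Qa_L(h)\le C\left(\int_0^1\chi(t)^{\lfloor L/3\rfloor}dt\right)^{1-1/s}.
\]
The right-hand side tends to $0$ as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
\textbf{First step.} Suppose that $F(t,y)=1_{[t_1,t_2)}(t)f(y)$, where $f$ is smooth with compact support. We show that the estimate holds for every large enough $L$, as soon as $N$ exceeds a threshold depending on $L$.

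For large $N$, the periodic function $f_N(s)=f(N\langle s\rangle)$ is smooth. Its Fourier coefficients satisfy
\[
\hat f_0=\frac1N\int_\R f,\qquad|\hat f_h|\le\frac{C_f}N\min\left(1,\frac{N^2}{h^2}\right).
\]
With $\mathbf 1$ the vector of ones, define
\[
g(x,s)=\sum_{h\ne0}\hat f_h\,e(hs)\left[(I-\Phi(h))^{-1}\Phi(h)^L\mathbf 1\right](x).
\]
Since $\Phi(-h)$ is the conjugate of $\Phi(h)$, and $\min(1,v^{-2})=\int_{\max(1,v)}^\infty2t^{-3}dt$ for $v>0$,
\begin{equation}\label{gbound}
\|g\|_\infty\le\frac{2C_f}N\int_1^\infty\frac2{t^3}\sum_{1\le h\le tN}a_L(h)\,dt\le4C_f\sup_{Q\ge\lfloor N\rfloor}\frac1Q\sum_{h=1}^Qa_L(h).
\end{equation}
Let $\mathcal P$ be the transition operator of the chain $(X_n,z+S_n)$. It maps the function $e(hs)v(x)$ to $e(hs)[\Phi(h)v](x)$. The series defining $g$ converges absolutely, so $g$ solves the Poisson equation
\[
g-\mathcal Pg=\mathcal P^Lf_N-\hat f_0 .
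\]
Let $k_i=(\lceil t_iN\rceil-L)^+$ and $\tau_i=\min(\tau,k_i)$ for $i=1,2$. By the Markov property at time $k$, and then by Dynkin's formula between the bounded stopping times $\tau_1$ and $\tau_2$,
\begin{align*}
\E_a\Bigg(\sum_{L\le n<\tau+L}F(n/N,y_n)\Bigg)&=\E_a\Bigg(\sum_{\tau_1\le k<\tau_2}\mathcal P^Lf_N(X_k,z+S_k)\Bigg)\\
&=\hat f_0\,\E_a(\tau_2-\tau_1)+\E_a\big(g(X_{\tau_1},z+S_{\tau_1})-g(X_{\tau_2},z+S_{\tau_2})\big).
\end{align*}
The first term differs from $\E_a(\int_0^{\tau/N}\bar F)$ by at most $2(L+1)N^{-1}\int|f|$. The second one is bounded by $2\|g\|_\infty$. By \eqref{gbound} and Lemma \ref{weyl}, the total error is as small as we wish when first $L$ and then $N$ are large. These bounds do not depend on $a$, $z$ or $\tau$.

\textbf{Second step.} A general test function satisfies $F^-\le F\le F^+$, where $F^\pm$ are finite sums of functions of the previous form and $\iint(F^+-F^-)\le\varepsilon/2$. To obtain them, take Darboux sums and smooth the step functions in the variable $y$. By the first step, the estimate holds for $F^+$ and $F^-$ with error $\varepsilon/2$ and a common $L$. Both expectations in the statement are monotone in $F$, so the estimate holds for $F$ with error $\varepsilon$.
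\end{proof}

\section{Verification of the Hypotheses}\label{ae}

We use two results from metric number theory.
\begin{itemize}
\item \emph{Kleinbock and Margulis} \cite[Theorem A]{KM}. Let $f_1,\dots,f_n$ be real analytic on a connected open subset of $\R^d$, with $1,f_1,\dots,f_n$ linearly independent. Then, at almost every point and for every $\varepsilon>0$, we have $\max_i|\langle hf_i\rangle|\ge h^{-1/n-\varepsilon}$ for all but finitely many integers $h\ge1$.
\item \emph{Vaughan and Velani} \cite[Theorem 1]{VV}. Let $f$ be $C^2$ on a compact interval $J$, with $f''\ne0$ on $J$. For $Q\ge1$ and $0<\delta<1/2$, the number of pairs of integers $(k,h)$ such that $1\le h\le Q$, $k/h\in J$ and $|\langle hf(k/h)\rangle|<\delta$ is at most $C(\delta Q^2+\delta^{-1/2}Q)$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{generic}]
The probability of a given path is a non-constant polynomial in the parameters of the source. It equals a given power of $2$ only on a null set. There are countably many such conditions, so \textbf{I2} holds almost everywhere.

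We turn to \textbf{I1}, and we use the inequality $1-\cos2\pi t\ge8\langle t\rangle^2$. For a memoryless source, we write $p_j$ for the letter probabilities and $\gamma_j=-\log p_j$. The matrix $\Phi(h)$ then has rank one, so
\[
\det(I-\Phi(h))=1-\sum_jp_je(h\gamma_j).
\]

\textbf{Markov sources, and memoryless sources with $m\ge3$.} In the memoryless case, take $f_i=\gamma_i$ for $i=1,2,3$. In the Markov case, take
\[
f_1=\gamma(1,1),\qquad f_2=\gamma(1,2)+\gamma(2,1),\qquad f_3=f_2+\gamma(2,2),
\]
which are values taken by $S_\vartheta$ with positive probability. Taking real parts, and using \eqref{schur} in the Markov case, we get
\[
|\det(I-\Phi(h))|\ge\max_i\langle hf_i\rangle^2/C .
\]
In the memoryless case, each $f_i$ can tend to infinity while the other two stay bounded. In the Markov case, the same is true of $f_1$, $f_2$ and $f_3-f_2$. So $1,f_1,f_2,f_3$ are linearly independent. By the theorem of Kleinbock and Margulis, almost everywhere, $\max_i|\langle hf_i\rangle|\ge h^{-2/5}$ for large $h$. This maximum never vanishes, since it would then vanish for all the multiples of some $h$. Thus \textbf{I1} holds with $\kappa=4/5$.

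\textbf{Memoryless sources with $m=2$.} We use the parameter $x=\gamma_1\in(0,\infty)$. Then $\gamma_2=f(x)$, where $f(x)=-\log(1-2^{-x})$ satisfies $f'(x)=-p_1/p_2$ and $f''>0$. Let $x$ vary in a compact interval contained in the interior of a compact interval $J\subset(0,\infty)$. The constants below depend only on these intervals.

Suppose that $|1-p_1e(h\gamma_1)-p_2e(h\gamma_2)|<h^{-3/4}$. Write $h\gamma_j=k_j+\theta_j$, with $k_j\in\Z$ and $|\theta_j|\le1/2$. The real part gives $|\theta_j|\le Ch^{-3/8}$. The imaginary part then gives $|p_1\theta_1+p_2\theta_2|\le Ch^{-3/4}$. By Taylor's formula,
\[
hf(k_1/h)=hf(x-\theta_1/h)=k_2+\frac{p_1\theta_1+p_2\theta_2}{p_2}+O(\theta_1^2/h)=k_2+O(h^{-3/4}).
\]
If $Q$ is large and $Q/2<h\le Q$, we deduce that
\[
k_1/h\in J,\qquad|\langle hf(k_1/h)\rangle|<Q^{-2/3},\qquad|x-k_1/h|\le CQ^{-11/8}.
\]
By the theorem of Vaughan and Velani with $\delta=Q^{-2/3}$, there are at most $CQ^{4/3}$ such pairs $(k_1,h)$. The corresponding values of $x$ therefore form a set of measure at most $CQ^{4/3-11/8}=CQ^{-1/24}$. This is summable when $Q$ runs over the powers of $2$.

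By the Borel--Cantelli lemma, for almost every $x$, we have $|\det(I-\Phi(h))|\ge h^{-3/4}$ for all large $h$. When $x$ is irrational, the determinant does not vanish for any $h\ge1$. Thus \textbf{I1} holds almost everywhere with $\kappa=3/4$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{DS} M. Drmota and W. Szpankowski. Redundancy of lossless data compression for known sources by analytic methods. Foundations and Trends in Communications and Information Theory, 13 (4), 277--417, 2016.
\bibitem{Huffman} D. A. Huffman. A method for the construction of minimum-redundancy codes. Proceedings of the IRE, 40 (9), 1098--1101, 1952.
\bibitem{Tunstall} B. P. Tunstall. Synthesis of noiseless compression codes. PhD thesis, Georgia Institute of Technology, 1967.
\bibitem{DRS} M. Drmota, Y. A. Reznik and W. Szpankowski. Tunstall code, Khodak variations, and random walks. IEEE Transactions on Information Theory, 56 (6), 2928--2937, 2010.
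\bibitem{Fabris} F. Fabris. Variable-length-to-variable-length source coding: a greedy step-by-step algorithm. IEEE Transactions on Information Theory, 38 (5), 1609--1617, 1992.
\bibitem{Merhav} N. Merhav. Statistics of the compression ratio of a variable-to-variable code: exact moments and asymptotic behavior. ArXiv:2607.14676, 2026.
\bibitem{Khodak} G. L. Khodak. Redundancy estimates for word-based encoding of sequences produced by a Bernoulli source. Problemy Peredachi Informatsii, 8 (2), 21--32, 1972. English translation: ArXiv:0712.0097.
\bibitem{BDS} Y. Bugeaud, M. Drmota and W. Szpankowski. On the construction of (explicit) Khodak's code and its analysis. IEEE Transactions on Information Theory, 54 (11), 5073--5086, 2008.
\bibitem{FJ} R. Flenghi and B. Jourdain. Central limit theorem for the stratified resampling mechanism. ArXiv:2308.02186, 2023.
\bibitem{FJ2} R. Flenghi and B. Jourdain. Convergence to the uniform distribution of vectors of partial sums modulo one with a common factor. ArXiv:2308.01874, 2023.
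\bibitem{Moser} L. Moser. On a problem of Cayley. Scripta Mathematica, 22, 289--292, 1956.
\bibitem{KR} R. K\"uhne and L. R\"uschendorf. Approximation of optimal stopping problems. Stochastic Processes and their Applications, 90 (2), 301--325, 2000.
\bibitem{MS} N. Merhav and W. Szpankowski. Average redundancy of the Shannon code for Markov sources. ArXiv:1208.1225, 2012.
\bibitem{KM} D. Y. Kleinbock and G. A. Margulis. Flows on homogeneous spaces and Diophantine approximation on manifolds. Annals of Mathematics, 148 (1), 339--360, 1998.
\bibitem{VV} R. C. Vaughan and S. Velani. Diophantine approximation on planar curves: the convergence theory. Inventiones Mathematicae, 166 (1), 103--124, 2006.
\end{thebibliography}
\end{document}
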